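\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{assum}[thm]{Assumptions}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The Schr\"odinger equation outside strictly convex obstacles, without a boundary parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ivanovici's sharp semi-classical Strichartz estimates on a compact manifold with strictly concave boundary. The Dirichlet solution is extended by zero and compared with the flow of a closed manifold. The boundary term is controlled by one integration by parts and the explicit solution of $y''+\lambda y=E$. The global estimates outside a strictly convex obstacle follow.
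\end{abstract}

\section{Introduction}

Consider the equation $i\partial_tu+\Delta u=0$ on a Riemannian manifold of dimension $n\geq2$. A Strichartz estimate bounds the $L^q_tL^r_x$ norm of $u$ by an $L^2$-based norm of its data. We only consider pairs such that
\begin{equation}\label{scaling}
\frac2q+\frac nr=\frac n2,\qquad 2<q\leq\infty .
\end{equation}
In $\R^n$ these estimates go back to Strichartz \cite{Str} and Ginibre and Velo \cite{GV}. On a closed manifold, Burq, G\'erard and Tzvetkov \cite{BGT1} proved them for data of frequency $1/h$ and times of order $h$.

A boundary brings the new difficulty of tangent rays. For a strictly concave boundary, Ivanovici \cite{Iv} showed that nothing is lost. Her proof, like that of Smith and Sogge \cite{SS} for the wave equation, rests on the Melrose--Taylor parametrix \cite{MT,Zw}. Blair \cite{Bl1,Bl2} later found a second route, through wave packets and smoothing estimates in thin collars. It covers Neumann conditions too, but on the line \eqref{scaling} it loses an arbitrarily small amount of regularity. We reprove Ivanovici's theorem in full, with no parametrix at the boundary.

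\begin{assum}\label{assum}
$(S,g)$ is a smooth compact Riemannian manifold of dimension $n\geq 2$, and $\Delta_S$ is its Dirichlet Laplacian. The boundary $\Sigma$ is smooth and strictly geodesically concave. That is, if $g_d$ is the metric induced at distance $d$ from $\Sigma$, then in normal coordinates $\partial_d|\eta|^2_{g_d}<0$ at $d=0$ for every nonzero $\eta\in T^*\Sigma$. We fix $\Psi\in C_0^\infty(\R)$ supported in $[\alpha,\beta]\subset(0,\infty)$.
\end{assum}

\begin{thm}[\cite{Iv}]\label{main}
Under Assumptions \ref{assum}, let $(q,r)$ satisfy \eqref{scaling} and let $T>0$. There is $C$ such that, for $0<h\leq1$ and $v_0\in L^2(S)$, the solution $v(t)=e^{ith\Delta_S}\Psi(-h^2\Delta_S)v_0$ of $ih\partial_tv+h^2\Delta_Sv=0$ satisfies
\[
\|v\|_{L^q((-T,T),L^r(S))}\leq Ch^{-1/q}\|\Psi(-h^2\Delta_S)v_0\|_{L^2(S)} .
\]
\end{thm}

Here is the idea. The extension of $v$ by zero solves the equation on a closed manifold, with the normal derivative of $v$ as a source on $\Sigma$. We show that this normal derivative lies in a space of order $-1/4$ in time, and that traces of free solutions lie in the dual space of order $1/4$. Since $1/4<1/2$, such traces can be cut and glued in time. By duality, the extension has bounded quadratic variation along the free flow, and for $q>2$ it therefore inherits the free estimates. Both trace bounds come from a single almost monotone quantity, an averaged Wronskian in the normal variable.

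We use the boundaryless estimate of \cite{BGT1}, as \cite{Iv} does. The only other inputs are elliptic regularity, the Sobolev embedding and trace theorems, and Hardy's inequality. No Airy functions, propagation of singularities or pseudo-differential operators appear, and transversal and tangent rays are treated together.

Several ingredients have a history. Trace bounds weighted by the distance to the glancing set are due to Tataru \cite{Tat}, for the wave equation, and they underlie \cite{Bl2}. Related bounds for quasimodes are in Tacy \cite{Tacy} and Galkowski \cite{Gal}. Proposition \ref{trace} is a bound of this kind, and it is its proof that we contribute. That proof is a relative of Rellich's identity, with a Hilbert transform in place of the normal derivative. Deducing Strichartz estimates from smoothing estimates is a standard strategy \cite{ST}, used in \cite{EGG} for potentials carried by a hypersurface. The passage from quadratic variation to $L^q$ is the variant of the Christ--Kiselev lemma \cite{CK} due to Koch and Tataru \cite{KT}; see also \cite{HHK}.

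For completeness, Section \ref{ext} recalls how Theorem \ref{main} gives the following result.

\begin{thm}[\cite{Iv}]\label{exterior}
Let $\Theta\subset\R^n$ be a smooth compact convex body with positive principal curvatures, and let $\Delta_D$ be the Dirichlet Laplacian of $\Omega=\R^n\setminus\Theta$. If $(q,r)$ satisfies \eqref{scaling}, then
$\|e^{it\Delta_D}u_0\|_{L^q(\R,L^r(\Omega))}\leq C\|u_0\|_{L^2(\Omega)}$.
\end{thm}

\section{Semi-classical estimates on a compact manifold with strictly concave boundary}

We embed $S$ in a closed $n$-dimensional manifold $M$ and extend $g$ smoothly. A tilde denotes extension by zero from $S$ to $M$. We write $\|\cdot\|$ for the norm of $L^2(\Sigma)$, and
\[
\|p\|_j=\|(1-h^2\Delta_\Sigma)^{j/2}p\|,\qquad
\|p\|_{H^j_h(M)}=\|(1-h^2\Delta_M)^{j/2}p\|_{L^2(M)} .
\]

\subsection{A collar of the boundary. The trace estimate}

Fix a compact interval $J\subset(0,\infty)$ and let $\tau\in J$. Near $\Sigma$, define a coordinate $x$ by writing the signed distance to $\Sigma$, positive in $S$, as $d=x+\kappa x^2/2$. The metric becomes $a^2dx^2+g_{d(x)}$, with $a=1+\kappa x$. By strict concavity we can fix $\kappa>0$, and then $\delta\in(0,1)$, so small that
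\[
a\geq\tfrac12,\qquad \partial_x\big(a^2|\eta|^2_{g_{d(x)}}\big)\leq0\qquad\text{for }|x|\leq2\delta .
\]
Let $Q(x)$ be the self-adjoint operator on the fixed space $L^2(\Sigma)$ with quadratic form
\[
\langle Q(x)p,p\rangle=a(x)^2\int_\Sigma\big(\tau|p|^2-h^2|dp|^2_{g_{d(x)}}\big)\,d\mathrm{vol}_{g_0} .
\]
Comparing principal parts, we find a smooth vector field $Y$, independent of $h$ and $\tau$, such that
\begin{equation}\label{collar}
a^2(h^2\Delta+\tau)=h^2\partial_x^2+Q(x)+h^2Y .
\end{equation}
We have $Q(0)=\tau+h^2\Delta_\Sigma$ and
\begin{equation}\label{mono}
Q'(x)\geq\kappa\tau\geq c>0 .
\end{equation}
Concavity will enter only through \eqref{mono}. Also, $Q(x)$ is elliptic of order two, so for $0\leq i,j\leq2$
\begin{equation}\label{Qbounds}
Q(x)\leq C,\qquad \|\partial_x^iQ(x)p\|_j\leq C\|p\|_{j+2},\qquad
\|p\|_2\leq C\big(\|p\|+\|Q(x)p\|\big).
\end{equation}

For $X=S$ or $X=M$, a \emph{cluster of energy $\tau$} on $X$ is a linear combination of eigenfunctions of $-h^2\Delta_X$ with eigenvalues in $[\tau-h,\tau+h]$. Set
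\[
\Lambda_\tau=h^{2/3}+|\tau+h^2\Delta_\Sigma| .
\]

\begin{prop}\label{trace}
There are $h_0,C>0$ such that, for $h\leq h_0$, every cluster $u$ of energy $\tau\in J$ on $X=S$ or $X=M$ satisfies
\[
\|\Lambda_\tau^{1/4}u|_\Sigma\|+\|\Lambda_\tau^{-1/4}h\partial_xu|_\Sigma\|\leq C\|u\|_{L^2(X)} .
\]
\end{prop}

We first deduce Theorem \ref{main}. The proposition is proved in Section \ref{glancing}.

\subsection{Decomposition of the solution. The elliptic term}

The case $q=\infty$ of Theorem \ref{main} is conservation of mass. If $h$ is bounded below, $v(t)$ stays in a fixed finite-dimensional space of smooth functions and the theorem is clear. So let $q<\infty$, let $h\leq\min(h_0,\alpha/4)$, where $h_0$ corresponds to $J=[\alpha/4,3\beta]$, and normalize $\|v(0)\|_{L^2(S)}=1$.

Let $\Pi$ be the spectral projector of $-h^2\Delta_M$ on $[\alpha/2,2\beta]$, and let $V$ be its range. After rescaling time and covering $(-T,T)$ by boundedly many short intervals, \cite[Prop.~2.9]{BGT1} states that
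\begin{equation}\label{free}
\|e^{ith\Delta_M}w\|_{L^q((-T,T),L^r(M))}\leq Ch^{-1/q}\|w\|_{L^2(M)},\qquad w\in V .
\end{equation}
We estimate $(1-\Pi)\tilde v$ and $\Pi\tilde v$ separately.

Write $\hat p(\nu)=(2\pi)^{-1/2}\int e^{it\nu}p(t)\,dt$. Fix a real $\phi\in\mathcal S(\R)$ with $\phi\geq1$ on $[-T,T]$ and $\hat\phi$ supported in $[-1,1]$. If $v(0)=\sum c_je_j$ with $-\Delta_Se_j=\lambda_je_j$, then
\[
\widehat{\phi v}(\nu)=\sum_j c_j\,\hat\phi(\nu-h\lambda_j)\,e_j .
\]
This is a cluster of energy $\tau=h\nu$, and it vanishes unless $\tau\in[3\alpha/4,3\beta/2]$.

Let $u$ be one of these clusters and let $p\in C^\infty(M)$. Green's formula gives
\[
\langle\tilde u,(h^2\Delta_M+\tau)p\rangle_M=\langle(h^2\Delta_S+\tau)u,p\rangle_S+h\langle h\partial_xu,p\rangle_\Sigma .
\]
By the Sobolev trace theorem,
$\|\Lambda_\tau^{1/4}p|_\Sigma\|\leq C\|p|_\Sigma\|_{1/2}\leq Ch^{-1/2}\|p\|_{H^1_h(M)}$.
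Proposition \ref{trace} therefore yields
\[
\|(h^2\Delta_M+\tau)\tilde u\|_{H^{-1}_h(M)}\leq Ch^{1/2}\|u\|_{L^2(S)} .
\]
For $\mu\geq0$ outside $[\alpha/2,2\beta]$ we have $|\tau-\mu|\geq c(1+\mu)$. Hence $\|(1-\Pi)\tilde u\|_{H^1_h(M)}\leq Ch^{1/2}\|u\|_{L^2(S)}$. By Plancherel's theorem in time, and in terms of the usual $H^1$ norm,
\[
\|(1-\Pi)\phi\tilde v\|_{L^2(\R,H^1(M))}\leq Ch^{-1/2}.
\]
The embedding $H^{2/q}\subset L^r$ and interpolation give
\begin{equation}\label{GN}
\|p\|_{L^q_tL^r}\leq C\|p\|_{L^\infty_tL^2}^{1-2/q}\,\|p\|_{L^2_tH^1}^{2/q} .
\end{equation}
We conclude that $\|(1-\Pi)\tilde v\|_{L^q((-T,T),L^r(M))}\leq Ch^{-1/q}$.

\subsection{The main term}

For $p\in L^2(\R\times\Sigma)$ set
\[
\|p\|_{Z^\pm}^2=\int\|\Lambda_{h\nu}^{\pm1/4}\hat p(\nu)\|^2\,d\nu .
\]
These norms are dual to each other. For $w\in V$ write $w(t)=e^{ith\Delta_M}w$. The Fourier transform of $\phi(t)w(t)$ is again a cluster of energy $h\nu$, and vanishes unless $h\nu\in J$. So Proposition \ref{trace} and Plancherel's theorem give
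\begin{equation}\label{Z}
\|\phi\,h\partial_xv|_\Sigma\|_{Z^-}\leq C,\qquad \|\phi\,w(t)|_\Sigma\|_{Z^+}\leq C\|w\|_{L^2(M)} .
\end{equation}

\begin{lemma}\label{glue}
For any finite family of disjoint bounded intervals $I_j$,
\[
\Big\|\sum_j1_{I_j}(t)p_j\Big\|_{Z^+}^2\leq C\sum_j\|p_j\|_{Z^+}^2 ,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The map $p\mapsto e^{-ith\Delta_\Sigma}p$ commutes with cutoffs in time. On each eigenspace of $\Delta_\Sigma$ it translates $\nu$, and it turns the weight $\Lambda_{h\nu}$ into $h^{2/3}+|h\nu|$. The inequality is obvious for the $L^2$ norm, so it suffices to prove it for the seminorm
\[
|p|_*^2=\iint\frac{\|p(t)-p(t')\|^2}{|t-t'|^{3/2}}\,dt\,dt'=c\int|\nu|^{1/2}\|\hat p(\nu)\|^2d\nu .
\]
Let $p=\sum1_{I_j}p_j$. The pairs $(t,t')$ lying in a common $I_j$ contribute at most $\sum|p_j|_*^2$. The other pairs contribute at most
\[
4\sum_j\int_{I_j}\|p_j(t)\|^2\int_{t'\notin I_j}\frac{dt'}{|t-t'|^{3/2}}\,dt
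\leq16\sum_j\int_{I_j}\frac{\|p_j(t)\|^2}{\operatorname{dist}(t,\partial I_j)^{1/2}}\,dt .
\]
Now apply Hardy's inequality $\int|t-t_0|^{-1/2}\|p_j(t)\|^2dt\leq C|p_j|_*^2$ (see \cite{He}) at both ends of $I_j$.
\end{proof}

Define a bounded continuous curve in $V$ by
\[
\zeta(t)=\phi(t)^2e^{-ith\Delta_M}\Pi\tilde v(t) .
\]

\begin{prop}\label{variation}
For any finite family of disjoint intervals $I_j=(t_j,t_j')$,
\[
\sum_j\|\zeta(t_j')-\zeta(t_j)\|_{L^2(M)}^2\leq C .
\]
\end{prop}

\begin{proof}
For $w\in V$ we have $\langle\zeta(t),w\rangle_M=\phi^2\langle v(t),w(t)\rangle_S$. Since $v$ vanishes on $\Sigma$, Green's formula gives
\[
\frac d{dt}\langle\zeta(t),w\rangle_M=(\phi^2)'\langle v(t),w(t)\rangle_S-i\langle\phi\,h\partial_xv(t),\phi\,w(t)\rangle_\Sigma .
\]
Take $w=w_j:=\zeta(t_j')-\zeta(t_j)$, integrate over $I_j$ and sum. We get
\[
\sum_j\|w_j\|_{L^2}^2\leq\|(\phi^2)'\|_{L^1}\max_j\|w_j\|_{L^2}
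+\|\phi\,h\partial_xv|_\Sigma\|_{Z^-}\Big\|\sum_j1_{I_j}\phi\,w_j(t)|_\Sigma\Big\|_{Z^+} .
\]
By Lemma \ref{glue} and \eqref{Z}, the right-hand side is at most $C(\sum\|w_j\|_{L^2}^2)^{1/2}$.
\end{proof}

We finish as in \cite{KT}. Given an integer $j\geq0$, start at $t=-T$ and cut $[-T,T]$ each time $\zeta$ has moved by $2^{-j}$ in $L^2(M)$ since the previous cut. By Proposition \ref{variation} this produces at most $C4^j$ intervals. Let $\zeta_j$ be the step function equal, on each of them, to the value of $\zeta$ at the left end. Put $\zeta_{-1}=0$.

Then $\zeta_j\to\zeta$ uniformly in the finite-dimensional space $V$. The difference $\zeta_j-\zeta_{j-1}$ has at most $C4^j$ steps, and its values have norm at most $C2^{-j}$. Applying \eqref{free} on each step,
\[
\|e^{ith\Delta_M}(\zeta_j-\zeta_{j-1})\|_{L^q((-T,T),L^r(M))}\leq Ch^{-1/q}4^{j/q}2^{-j} .
\]
This is summable because $q>2$. Since $e^{ith\Delta_M}\zeta=\phi^2\Pi\tilde v$, we obtain $\|\Pi\tilde v\|_{L^q((-T,T),L^r(M))}\leq Ch^{-1/q}$. Theorem \ref{main} is thus reduced to Proposition \ref{trace}.

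\subsection{Proof of the trace estimate}\label{glancing}

Let $k(z)=\max(1-|z|,0)$. Since $\int_0^1\cos(tz)k(z)\,dz=(1-\cos t)/t^2$, we have
\begin{equation}\label{sigma}
\sigma(\omega):=\int_0^1\sin(\omega z)\,k(z)\frac{dz}z=\int_0^\omega\frac{1-\cos t}{t^2}\,dt .
\end{equation}
So $\sigma$ is odd and increasing, and tends to $\pi/2$ at $+\infty$. The following lemma on scalar equations is proved in the Appendix.

\begin{lemma}\label{ode}
Let $\lambda\in\R$, $y\in H^2(\R)$ and $E=y''+\lambda y$. Set
\begin{gather*}
[E]^2=\int e^{-|z|}|E(z)|^2dz,\qquad
W_0(z)=\Re\big(\overline{y'(0)}\,y(z)-\overline{y(0)}\,y'(z)\big),\\
N_0^2=(1+|\lambda|)^{1/2}|y(0)|^2+(1+|\lambda|)^{-1/2}|y'(0)|^2 .
\end{gather*}
Then, with absolute constants $c,C>0$,
\begin{equation}\label{ode1}
cN_0^2\leq\int_0^1W_0(z)\,k(z)\frac{dz}z+C\Big|\int_\R ky\,dz\Big|^2+C[E]^2 .
\end{equation}
If $\lambda<-1$, we also have
\begin{equation}\label{ode2}
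|y(0)|^2\leq C|\lambda|^{-3/2}[E]^2 .
\end{equation}
\end{lemma}

\begin{rmq}
If $E=0$ on $[0,1]$ and $\lambda=\omega^2$, the first integral in \eqref{ode1} equals $\sigma(\omega)\big(\omega|y(0)|^2+\omega^{-1}|y'(0)|^2\big)$. It thus produces the quarter powers of Proposition \ref{trace}, although it is defined without any function of $\lambda$. This is why no symbolic calculus will be needed when $\lambda$ becomes an operator.
\end{rmq}

\subsubsection{Rescaling}

Let $u$ be a cluster with $\|u\|_{L^2(X)}=1$. By elliptic regularity, $u$ and $h^{-1}(h^2\Delta_X+\tau)u$ are bounded in all semi-classical Sobolev norms on $X$. Take $\chi\in C_0^\infty((-\delta,\delta))$ equal to $1$ near $0$. By \eqref{collar},
\[
h^2\partial_x^2(\chi u)+Q(x)\chi u=hF,\qquad \int\big(\|\chi u\|_4^2+\|F\|_2^2\big)dx\leq C ,
\]
where $x$ runs over $\R$ if $X=M$ and over $[0,\infty)$ if $X=S$.

Let $\eps\in(0,\delta]$ be a small number, to be fixed at the end, and let $h\leq\eps$. Until then, constants do not depend on $\eps$. Put $\theta=(h/\eps)^{1/3}\leq1$ and $\ell=\eps\theta^2=h/\theta$, and define
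\[
U(s)=\theta^{1/2}(\chi u)(\ell s),\qquad f(s)=\eps\theta^{3/2}F(\ell s),\qquad A(s)=\theta^{-2}Q(\ell s) .
\]
If $X=S$, extend $U$ and $f$ as odd functions of $s$, and $A$ as an even one. Since $U(0)=0$, the extension of $U$ is $C^1$ and piecewise smooth. In both cases, on the whole line,
\begin{equation}\label{eqU}
U''+AU=f,\qquad\int\|U\|_4^2\,ds\leq\frac C{\eps\theta},\qquad\int\|f\|_2^2\,ds\leq C\eps\theta .
\end{equation}
Here $U$ is supported in $|s|<\delta/\ell$, while $A$ is defined for $|s|\leq2\delta/\ell$, and $\delta/\ell\geq1$. By \eqref{Qbounds},
\begin{equation}\label{lip}
\|(A(s)-A(s'))p\|_j\leq C\eps|s-s'|\,\|p\|_{j+2},\qquad j=0,2 .
\end{equation}

Let $I=[s_*,\delta/\ell]$, where $s_*=-\delta/\ell$ if $X=M$ and $s_*=0$ if $X=S$. Let $\mathcal B$ be the moving average $\mathcal Bp(t)=\int_{t-1/2}^{t+1/2}p(s)\,ds$. Set
\begin{gather*}
m=\sup_{s\in\R}\|U(s)\|_2<\infty,\qquad b^2=\int_\R\|\mathcal BU(t)\|^2dt,\\
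N(s)^2=\|(1+|A(s)|)^{1/4}U(s)\|^2+\|(1+|A(s)|)^{-1/4}U'(s)\|^2 .
\end{gather*}
Our goal is to bound $N(0)$.

\subsubsection{The averaged Wronskian}

Write $(\cdot,\cdot)$ for the real part of the inner product of $L^2(\Sigma)$. Define
\[
W(s,z)=(U'(s),U(s+z))-(U(s),U'(s+z)),\qquad G(s)=\int_0^1W(s,z)\,k(z)\frac{dz}z .
\]
The integral converges because $W(s,0)=0$. Since $A$ is symmetric, \eqref{eqU} gives
\[
\partial_sW=\big((A(s+z)-A(s))U(s),U(s+z)\big)+(f(s),U(s+z))-(U(s),f(s+z)) .
\]
Fix $s_0\in I$, and put $U_+=1_{s>s_0}U$ and $f_+=1_{s>s_0}f$. Integrate this identity over $s>s_0$, and then against $k(z)\,dz/z$ on $(0,1)$. We obtain
\begin{equation}\label{identity}
-G(s_0)=\frac12\iint k(s'-s)\Big(\frac{A(s')-A(s)}{s'-s}U_+(s),U_+(s')\Big)ds\,ds'+\int(f_+,\mathcal HU_+)\,ds ,
\end{equation}
where $\mathcal Hp(s)=\int_0^1\big(p(s+z)-p(s-z)\big)k(z)\,dz/z$. The operator $\mathcal H$ multiplies $e^{i\omega s}$ by $2i\sigma(\omega)$, so it is bounded on $L^2$. By \eqref{eqU}, the last term of \eqref{identity} is $O(1)$.

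In the double integral, write
\[
k(s'-s)=\int1_{|s-t|<1/2}\,1_{|s'-t|<1/2}\,dt .
\]
If $s,s'\geq s_0$ are within $1/2$ of $t$, the difference quotient of $A$ equals $\eps Q'(\ell t)$, up to an operator of norm $O(\eps\ell)$ from $\|\cdot\|_2$ to $\|\cdot\|$. The double integral is therefore
\[
\eps\int\big(Q'(\ell t)\,\mathcal BU_+(t),\mathcal BU_+(t)\big)dt+O\Big(\eps\ell\int\|U\|_2^2\,ds\Big),
\]
and the error is $O(\eps\theta)$ by \eqref{eqU}. With \eqref{mono}, this shows that
\[
G(s_0)+c\eps\int\|\mathcal BU_+\|^2dt\leq C .
\]
When $s_0=s_*$, the function $U$ is either $U_+$ or its odd extension, so $b^2\leq4\int\|\mathcal BU_+\|^2dt$. Thus
\begin{equation}\label{upper}
G(s)\leq C\quad\text{for all }s\in I,\qquad\qquad G(s_*)+c\eps b^2\leq C .
\end{equation}

\subsubsection{Freezing the coefficients}

Fix $s\in I$. The function $y(z)=U(s+z)$ solves $y''+A(s)y=E$, where
\[
E(z)=f(s+z)+\big(A(s)-A(s+z)\big)U(s+z) .
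\]
By \eqref{eqU} and \eqref{lip},
\begin{equation}\label{Ebounds}
\int e^{-|z|}\|E\|^2dz\leq C(1+\eps^2m^2),\qquad\int e^{-|z|}\|E\|_2^2\,dz\leq C\theta^{-1} .
\end{equation}
Expand $y$ in an orthonormal eigenbasis of $A(s)$, apply \eqref{ode1} to each coefficient, and sum. This gives
\begin{equation}\label{lower}
cN(s)^2\leq G(s)+C\|(k*U)(s)\|^2+C(1+\eps^2m^2) .
\end{equation}

If $X=M$, then $G(s_*)=0$. If $X=S$, then $(k*U)(0)=0$ because $U$ is odd, so \eqref{lower} gives $G(s_*)\geq-C(1+\eps^2m^2)$. In both cases \eqref{upper} implies $b^2\leq C(\eps^{-1}+\eps m^2)$. Next, $k*U=\mathcal B\mathcal BU$, so $\|(k*U)(s)\|\leq b$ by Cauchy--Schwarz. Inserting these bounds and $G(s)\leq C$ in \eqref{lower}, we get
\begin{equation}\label{almost}
N(s)^2\leq C(\eps^{-1}+\eps m^2),\qquad s\in I .
\end{equation}

It remains to control $m$ by $N$. Write $Q=Q(\ell s)=\theta^2A(s)$. By \eqref{Qbounds},
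\[
\|U(s)\|_2\leq C\|U(s)\|+C\|1_{Q<-1}\,QU(s)\| .
\]
The first term is at most $CN(s)$. The second only involves eigenvalues $\lambda<-\theta^{-2}$ of $A(s)$. By \eqref{ode2} and \eqref{Ebounds},
\[
\|1_{Q<-1}\,QU(s)\|^2\leq C\theta^3\int e^{-|z|}\|QE\|^2dz\leq C\theta^2\leq C .
\]
Together with \eqref{almost}, this gives $m^2\leq C(\eps^{-1}+\eps m^2)$. We now fix $\eps$ so that $C\eps\leq1/2$, and set $h_0=\eps$. Then $m$ is bounded, and so is $N(0)$ by \eqref{almost}.

Finally, $1+|A(0)|$ is comparable to $\theta^{-2}\Lambda_\tau$, while $U(0)=\theta^{1/2}u|_\Sigma$ and $U'(0)=\theta^{-1/2}h\partial_xu|_\Sigma$. Hence $N(0)$ is comparable to the left-hand side in Proposition \ref{trace}. This proves the proposition, and with it Theorem \ref{main}.\qed

\section{Classical estimates outside a strictly convex obstacle}\label{ext}

We deduce Theorem \ref{exterior}, for $q<\infty$, following the scheme of \cite[Section 3]{Iv}. We claim no novelty here. Let $u=e^{it\Delta_D}u_0$, and let $\chi\in C_0^\infty(\R^n)$ equal $1$ near $\Theta$. We quote three facts.
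\begin{itemize}
\item Local smoothing \cite[Prop.~2.7]{BGT2}: for $\chi_1\in C_0^\infty(\R^n)$ and $0\leq s\leq1$,
\[
\|\chi_1u\|_{L^2(\R,H^{s+1/2}(\Omega))}\leq C\|(1-\Delta_D)^{s/2}u_0\|_{L^2} .
\]
\item The estimate away from the obstacle, $\|(1-\chi)u\|_{L^q(\R,L^r)}\leq C\|u_0\|_{L^2}$. It follows from local smoothing, the estimates in $\R^n$ and the Christ--Kiselev lemma; see \cite{ST} and \cite[Prop.~2.10]{BGT2}.
\item The Littlewood--Paley inequality \cite[Thm.~1.1]{IP}: if $(\Psi_j)_{j\geq0}$ is a smooth dyadic partition of unity on $[0,\infty)$ and $2\leq r<\infty$, then
$\|p\|_{L^r}^2\leq C\sum_j\|\Psi_j(-\Delta_D)p\|_{L^r}^2$.
\end{itemize}

By the last two facts and Minkowski's inequality, it suffices to bound $p=\chi u$ when $\|u_0\|_{L^2}=1$ and $u_0$ is spectrally localized. For the low-frequency block, \eqref{GN} and local smoothing are enough. So assume that $u_0$ has spectrum in $h^{-2}[\alpha,\beta]$, with $h\leq1$.

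Let $S$ be a large flat torus with the interior of $\Theta$ removed. It satisfies Assumptions \ref{assum}, and on it
\[
(i\partial_t+\Delta_S)p=F:=[\Delta,\chi]u .
\]
Local smoothing gives $\|p\|_{L^2H^1}+\|F\|_{L^2L^2}\leq Ch^{-1/2}$. The Fourier transform of $p$ in time is supported where $h^2\nu\in[\alpha,\beta]$, and it solves $(\nu+\Delta_S)\hat p=\hat F$. Pairing this equation with $\hat p$ gives $\|p\|_{L^2L^2}\leq Ch^{1/2}$.

Let $P$ be the spectral projector of $-h^2\Delta_S$ on $[\alpha/2,2\beta]$. The same equation gives $\|(1-P)p\|_{L^2H^1}\leq Ch\|F\|_{L^2L^2}\leq C$, so \eqref{GN} bounds $(1-P)p$. For $Pp$, let $I$ be a time interval of length $h$. Theorem \ref{main}, rescaled in time, and Duhamel's formula give
\begin{align*}
\|Pp\|_{L^q(I,L^r)}&\leq C\inf_{t\in I}\|p(t)\|_{L^2}+C\|F\|_{L^1(I,L^2)}\\
&\leq Ch^{-1/2}\|p\|_{L^2(I,L^2)}+Ch^{1/2}\|F\|_{L^2(I,L^2)} .
\end{align*}
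Summing over a partition of $\R$ into such intervals, and using $\ell^2\subset\ell^q$, proves Theorem \ref{exterior}.\qed

\section{Appendix: proof of Lemma \ref{ode}}

Write $y_0=y(0)$ and $y_1=y'(0)$.

\emph{The case $\lambda\geq-1$.} Let $\mathsf c(z)=\cos(\sqrt\lambda z)$ and $\mathsf s(z)=\sin(\sqrt\lambda z)/\sqrt\lambda$. For $|z|\leq1$ we have $|\mathsf c|\leq C$ and $|\mathsf s|\leq C(1+|\lambda|)^{-1/2}$. Variation of constants gives
\begin{align*}
y(z)&=y_0\,\mathsf c(z)+y_1\,\mathsf s(z)+\int_0^z\mathsf s(z-t)E(t)\,dt,\\
y'(z)&=-\lambda y_0\,\mathsf s(z)+y_1\,\mathsf c(z)+\int_0^z\mathsf c(z-t)E(t)\,dt .
\end{align*}
The terms $\Re(\overline{y_1}y_0)\,\mathsf c(z)$ cancel in $W_0$. By Cauchy--Schwarz, for $0\leq z\leq1$,
\[
W_0(z)=\big(|y_1|^2+\lambda|y_0|^2\big)\,\mathsf s(z)+O\big(z^{1/2}N_0[E]\big).
\]
The function $\rho(\lambda)=\int_0^1\mathsf s(z)k(z)\,dz/z$ is continuous. It is positive for $\lambda\leq0$, and equals $\sigma(\sqrt\lambda)/\sqrt\lambda$ for $\lambda>0$. By \eqref{sigma}, it is comparable to $(1+|\lambda|)^{-1/2}$ on $[-1,\infty)$. Hence
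\[
\int_0^1W_0\,k\,\frac{dz}z\geq cN_0^2-C\,1_{|\lambda|\leq1}|y_0|^2-CN_0[E] .
\]
If $|\lambda|\leq1$, then $\mathsf c\geq1/2$ on $[-1,1]$. Since $\mathsf s$ is odd, $\int ky=y_0\int k\mathsf c+O([E])$, and so $|y_0|\leq2|\int ky|+C[E]$. Absorbing the term $N_0[E]$ gives \eqref{ode1}.

\emph{The case $\lambda=-K^2$ with $K>1$.} Since $y\in H^2(\R)$,
\[
y(z)=-\frac1{2K}\int e^{-K|z-t|}E(t)\,dt .
\]
For $|z|\leq1$ we have $\int e^{-2K|z-t|+|t|}dt\leq C/K$, and therefore
\[
|y(z)|\leq CK^{-3/2}[E],\qquad|y'(z)|\leq CK^{-1/2}[E] .
\]
This proves \eqref{ode2}, and also $N_0\leq C[E]$. Finally, $W_0(0)=0$ and
\[
|W_0'|\leq|y_1||y'|+|y_0|\big(K^2|y|+|E|\big)\leq C[E]^2+C[E]\,|E|\qquad\text{on }[0,1].
\]
Thus $|W_0(z)|\leq Cz^{1/2}[E]^2$, so that $|\int_0^1W_0\,k\,dz/z|\leq C[E]^2$. This gives \eqref{ode1}.\qed

\begin{thebibliography}{99}
\bibitem{Bl1} M.~D. Blair, On refined local smoothing estimates for the Schr\"odinger equation in exterior domains, arXiv:1106.0858.
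\bibitem{Bl2} M.~D. Blair, Strichartz and localized energy estimates for the wave equation in strictly concave domains, arXiv:1411.1453.
\bibitem{BGT1} N. Burq, P. G\'erard, N. Tzvetkov, Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds, \emph{Amer. J. Math.} 126 (2004).
\bibitem{BGT2} N. Burq, P. G\'erard, N. Tzvetkov, On nonlinear Schr\"odinger equations in exterior domains, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 21 (2004).
\bibitem{CK} M. Christ, A. Kiselev, Maximal functions associated to filtrations, \emph{J. Funct. Anal.} 179 (2001).
\bibitem{EGG} M.~B. Erdo\u{g}an, M. Goldberg, W.~R. Green, Strichartz estimates for the Schr\"odinger equation with a measure-valued potential, arXiv:1908.02903.
\bibitem{Gal} J. Galkowski, The $L^2$ behavior of eigenfunctions near the glancing set, arXiv:1604.01699.
\bibitem{GV} J. Ginibre, G. Velo, The global Cauchy problem for the nonlinear Schr\"odinger equation revisited, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 2 (1985).
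\bibitem{HHK} M. Hadac, S. Herr, H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).
\bibitem{He} I.~W. Herbst, Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$, \emph{Comm. Math. Phys.} 53 (1977).
\bibitem{Iv} O. Ivanovici, On the Schr\"odinger equation outside strictly convex obstacles, \emph{Anal. PDE} 3 (2010), arXiv:0809.1060.
\bibitem{IP} O. Ivanovici, F. Planchon, Square function and heat flow estimates on domains, \emph{Comm. Partial Differential Equations} 42 (2017).
\bibitem{KT} H. Koch, D. Tataru, Dispersive estimates for principally normal pseudodifferential operators, \emph{Comm. Pure Appl. Math.} 58 (2005).
\bibitem{MT} R.~B. Melrose, M.~E. Taylor, Near peak scattering and the corrected Kirchhoff approximation for a convex obstacle, \emph{Adv. Math.} 55 (1985).
\bibitem{SS} H.~F. Smith, C.~D. Sogge, On the critical semilinear wave equation outside convex obstacles, \emph{J. Amer. Math. Soc.} 8 (1995).
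\bibitem{ST} G. Staffilani, D. Tataru, Strichartz estimates for a Schr\"odinger operator with nonsmooth coefficients, \emph{Comm. Partial Differential Equations} 27 (2002).
\bibitem{Str} R.~S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, \emph{Duke Math. J.} 44 (1977).
\bibitem{Tacy} M. Tacy, The quantisation of normal velocity does not concentrate on hypersurfaces, arXiv:1403.6575.
\bibitem{Tat} D. Tataru, On the regularity of boundary traces for the wave equation, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 26 (1998), 185--206.
\bibitem{Zw} M. Zworski, High frequency scattering by a convex obstacle, \emph{Duke Math. J.} 61 (1990).
\end{thebibliography}

\end{document}
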